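\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[A short proof that corners and edges radiate]{A short proof
  that sources with corners or edges radiate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Bl{\aa}sten's theorem that a nonradiating
  acoustic source vanishes at convex and non-convex corners and edges.
  We integrate the equation against a single harmonic multipole, whose
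  pole approaches the corner from outside, and apply dominated
  convergence. The argument is the same in two and three dimensions,
  and the source only has to be continuous at the point in question.
  Bl{\aa}sten's theorems on transmission eigenfunctions and on convex
  polyhedral sources follow as well.

  \medskip
  \noindent{\bf Keywords} nonradiating source, corner scattering,
  singular solution, multipole, transmission eigenfunction.

  \medskip
  \noindent{\bf Mathematics Subject Classification (2020)}: 35P25,
  35R30 (primary); 31B05, 78A46 (secondary).
\end{abstract}

\maketitle

\section{Introduction and results}
A basic question in inverse scattering is which sources cannot be
detected from far away. Let $n\in\{2,3\}$, let $\Omega\subset\R^n$ be a
bounded domain, and let $f=\chi_\Omega\varphi$ with $\varphi\in
L^\infty(\R^n)$. The wave that $f$ radiates at wavenumber $k>0$ is the
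solution $u\in H^2_{loc}(\R^n)$ of
\begin{equation}\label{source}
  (\Delta+k^2)u=f, \qquad
  \lim_{r\to\infty} r^{\frac{n-1}{2}}(\partial_r-ik)u=0,
\end{equation}
where $r=\abs{x}$ and the limit is uniform in $x/r$. Its
\emph{far-field pattern} $u^\infty$ is defined by
\[
u(x)=r^{-\frac{n-1}{2}}e^{ikr}\big(u^\infty(x/r)+\mathcal
O(r^{-1})\big), \qquad r\to\infty,
\]
and $f$ is \emph{nonradiating} if $u^\infty=0$. There are many such
sources, among them the characteristic functions of balls of certain
radii.

Corners are harder to hide. Ikehata \cite{Ikehata} recovered the convex
hull of a polygonal source from one measurement, and Bl{\aa}sten,
P\"aiv\"arinta and Sylvester \cite{BPS} proved that a potential with a
right-angled corner scatters every incident wave. Bl{\aa}sten
\cite{Blasten} then showed that a H\"older-continuous nonradiating
source vanishes at corners and edges of any angle other than $\pi$.
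Results of this kind have been obtained from complex geometrical optics
solutions \cite{Blasten,Xiao,RX}, from corner asymptotics in weighted
spaces \cite{EH,HL}, and from the theory of free boundaries
\cite{CV,SS1,SS2}. See \cite{CVsurvey} for a recent survey.

\medskip
Our purpose is to prove the main theorem of \cite{Blasten} with none of
these tools. H\"older-continuity turns out to be unnecessary.
Theorem~\ref{thmSource} gives the precise statement.
\begin{theorem}
  Let $x_c$ be a convex or non-convex corner or edge point of $\Omega$
  that is connected to infinity. If $\chi_\Omega\varphi$ is
  nonradiating and $\varphi$ is continuous at $x_c$, then
  $\varphi(x_c)=0$.
\end{theorem}
The other two theorems of \cite{Blasten}, on transmission
eigenfunctions and on shape determination, rest on the same local fact.
We prove them as Theorems~\ref{thmTE} and~\ref{thmShape}.

\medskip
The idea is easiest to see in the plane. Write $z=x_1+ix_2$ and let the
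corner be the sector $W=\{\abs{\arg z}<\omega/2\}$. Near the vertex a
nonradiating wave $u$ vanishes outside $\overline W$. If $\eta$ is a
cutoff, then $g=\Delta(\eta u)$ is orthogonal to every function
harmonic near $\overline W$, for instance to $(1+sz)^{-3}$ with $s>0$.
After a change of variables this reads
\[
0=\int_W \frac{g(x/s)}{(1+z)^3}\,dx
\ \xrightarrow[s\to\infty]{}\
\varphi(0)\int_W\frac{dx}{(1+z)^3}=\frac{\sin\omega}{2}\,\varphi(0).
\]
For an edge one replaces $z^{-3}=\bar z^3/\abs{x}^6$ by $\bar
z^3/\abs{x}^7$.

The test function is a third derivative of the fundamental solution of
the Laplacian. Such kernels are classical in the theory of null
quadrature domains \cite{Sakai,KM1,KM2}, and moving a pole towards a
boundary point is the method of singular solutions
\cite{Isakov,Alessandrini}. Section~\ref{comparison} explains what we
owe to these works and to \cite{Blasten}.

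\section{A harmonic function integrable over wedges}
For $x\in\R^n$ put $z=x_1+ix_2$, and let $e_1$ be the first coordinate
vector. The \emph{wedge} of angle $\omega\in(0,2\pi)$ is
\[
W=\{x\in\R^n \mid z\neq0,\ \abs{\arg z}<\omega/2\}.
\]
It is a sector when $n=2$, and a sector times the $x_3$-axis when
$n=3$. Note that $-te_1\notin\overline W$ for $t>0$.

\begin{lemma}\label{kernel}
  The function $K(x)=\bar z^3\abs{x}^{-n-4}$ is harmonic in
  $\R^n\setminus\{0\}$. There is a constant $C=C(n,\omega)$ such that
  \begin{equation}\label{bound}
    \abs{K(x+e_1)}\leq C(1+\abs{x})^{-n-1}, \qquad x\in\overline W,
  \end{equation}
  and a constant $c_n>0$ such that
  \begin{equation}\label{mass}
    \int_W K(x+e_1)\,dx=c_n\sin\omega.
  \end{equation}
\end{lemma}
\begin{proof}
  The polynomial $\bar z^3$ is harmonic and homogeneous of degree
  three, so
  \[
  \Delta\big(\bar z^3\abs{x}^{-m}\big)
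  =\big(m(m+2-n)-6m\big)\,\bar z^3\abs{x}^{-m-2},
  \]
  which vanishes for $m=n+4$.

  On $\overline W$ we have $x_1\geq-\kappa\abs{x}$ with
  $\kappa=\abs{\cos(\omega/2)}<1$, and hence
  $\abs{x+e_1}^2\geq(1-\kappa)(1+\abs{x}^2)$. Since
  $\abs{K(x)}\leq\abs{x}^{-n-1}$, this gives \eqref{bound}. In
  particular the integral in \eqref{mass} converges absolutely.

  If $n=2$ then $K(x)=z^{-3}$. For $\abs{\theta}<\pi$ we have
  \[
  \int_0^\infty\frac{r\,dr}{(1+re^{i\theta})^3}
  =\left[\frac{r^2}{2(1+re^{i\theta})^2}\right]_{r=0}^{\infty}
  =\frac{e^{-2i\theta}}{2},
  \]
  and integrating over $\abs{\theta}<\omega/2$ gives
  $\frac12\sin\omega$. If $n=3$ and $z\neq0$, the substitution
  $x_3=\abs{z}t$ gives
  \[
  \int_\R K(x)\,dx_3=z^{-3}\int_\R(1+t^2)^{-7/2}\,dt,
  \]
  so the integral in \eqref{mass} is a positive multiple of the planar
  one.
\end{proof}

\section{The source at a corner}
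When we speak of the limit of a function that is defined almost
everywhere, we mean the limit of a suitable representative.

\begin{proposition}\label{local}
  Let $W$ be a wedge of angle $\omega\neq\pi$ and let $B$ be an open
  ball centred at the origin. Suppose that $u\in H^2(B)$ vanishes in
  $B\setminus\overline W$, and that $\Delta u(x)\to a\in\C$ as $x\to0$
  in $W$. Then $a=0$.
\end{proposition}
\begin{proof}
  Take $\eta\in C_0^\infty(B)$ equal to $1$ near the origin and put
  $g=\Delta(\eta u)\in L^1(\R^n)$. Then $g(x)\to a$ as $x\to0$ in $W$,
  so $g$ is bounded on $W\cap B(0,\delta)$ for some $\delta>0$.

  Let $s>0$. The support of $\eta u$ is a compact subset of $\overline
  W$, and $x\mapsto K(sx+e_1)$ is harmonic except at the point
  $-e_1/s\notin\overline W$. Integration by parts therefore gives
  $\int_W g(x)K(sx+e_1)\,dx=0$. Multiply by $s^n$, split the integral
  at $\abs{x}=\delta$, and rescale the inner part:
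  \[
  \int_{W\cap B(0,s\delta)} g(x/s)K(x+e_1)\,dx
  =-s^n\int_{W\setminus B(0,\delta)} g(x)K(sx+e_1)\,dx.
  \]
  Now let $s\to\infty$. By \eqref{bound} the modulus of the right-hand
  side is at most $C\delta^{-n-1}s^{-1}\norm{g}_{L^1}$, which tends to
  zero. By \eqref{bound}, dominated convergence and \eqref{mass}, the
  left-hand side tends to $a\,c_n\sin\omega$. Since $\sin\omega\neq0$
  we get $a=0$.
\end{proof}

The function $u=\max(x_1,0)^2$ shows that $\omega=\pi$ has to be
excluded.

\section{Theorems}
The geometric setting is that of \cite{Blasten}. A point
$x_c\in\partial\Omega$ is a \emph{corner} ($n=2$) or an \emph{edge
point} ($n=3$) if, after a rigid motion taking $x_c$ to the origin,
\[
\Omega\cap B=W\cap B
\]
for some ball $B$ centred there and some wedge $W$ of angle
$\omega\in(0,2\pi)\setminus\{\pi\}$. It is \emph{connected to infinity}
if the connected set $B\setminus\overline\Omega$ lies in the unbounded
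component of $\R^n\setminus\overline\Omega$, that is, if a chain of
balls outside $\Omega$ leads from it to infinity. We call a function
\emph{continuous at $x_c$} if it has a finite limit as $x\to x_c$
within $\Omega$, and we take this limit as its value at $x_c$.

We use three textbook facts. First, functions in $H^2_{loc}(\R^n)$ are
continuous because $n\leq3$. Second, solutions of $(\Delta+k^2)u=0$ are
real-analytic. Third, by Rellich's lemma, a solution of this equation
outside a ball vanishes there if
$\int_{\abs{x}=r}\abs{u}^2d\sigma\to0$ as $r\to\infty$; in particular
this applies to a radiated wave with $u^\infty=0$. For the last two
facts see \cite[Chapter~2 and Section~3.4]{CK}.

\begin{theorem}[Nonradiating sources]\label{thmSource}
  Let $n\in\{2,3\}$, let $\Omega\subset\R^n$ be a bounded domain, and
  let $x_c$ be a corner or edge point of $\Omega$ that is connected to
  infinity. Let $\varphi\in L^\infty(\R^n)$ be continuous at $x_c$, let
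  $k>0$, and let $u\in H^2_{loc}(\R^n)$ solve \eqref{source} with
  $f=\chi_\Omega\varphi$. If $u^\infty=0$ then $\varphi(x_c)=0$.
\end{theorem}
\begin{proof}
  By Rellich's lemma and analyticity, $u$ vanishes in the unbounded
  component of $\R^n\setminus\overline\Omega$, and so in
  $B\setminus\overline W$. By continuity $u(x_c)=0$. Thus $\Delta
  u=\varphi-k^2u\to\varphi(x_c)$ as $x\to x_c$ in $\Omega$, and
  Proposition~\ref{local} gives $\varphi(x_c)=0$.
\end{proof}

If $\varphi$ is H\"older-continuous near an edge, the theorem applies
at every point of that edge. This completes the proof of
\cite[Theorem~4.1]{Blasten}.

\begin{remark*}
  The corner or edge may also be curved. Suppose that $\Omega\cap
  B=\{x\in B\mid\Psi(x)\in W\}$ for a $C^1$-diffeomorphism $\Psi$ with
  $\Psi(x)=x+o(\abs{x})$, and keep the other hypotheses. After
  shrinking $B$, the set $\overline\Omega\cap B$ lies in
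  $\Gamma=\{x_1\geq-\kappa'\abs{x}\}$ for some $\kappa'\in(\kappa,1)$,
  and the proof of \eqref{bound} is valid on $\Gamma$. Moreover
  $\chi_\Omega(x/s)\to\chi_W(x)$ for $x\notin\partial W$. So we may
  integrate over $\Gamma$ instead of $W$ in the proof of
  Proposition~\ref{local}. Then $g(x/s)\to\varphi(x_c)\chi_W(x)$ almost
  everywhere, and again $\varphi(x_c)=0$.
\end{remark*}

Next let $V\in L^\infty(\Omega)$ and $k>0$. A nonzero pair $v,w\in
L^2(\Omega)$ is a pair of \emph{transmission eigenfunctions} if
\begin{equation}\label{TE}
  \big(\Delta+k^2(1+V)\big)v=0,\quad (\Delta+k^2)w=0
  \quad\text{in }\Omega, \qquad v-w\in H^2_0(\Omega).
\end{equation}
Their vanishing at corners was discovered by Bl{\aa}sten and Liu
\cite{BL}. In \cite[Theorem~4.2]{Blasten} it is proved when $V$ is
H\"older-continuous and $v$ or $w$ belongs to $H^2(\Omega\cap B)$. That
space embeds into $C(\overline{\Omega\cap B})$, so the result is
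contained in the next one.

\begin{theorem}[Transmission eigenfunctions]\label{thmTE}
  Let $x_c$ be a corner or edge point of a bounded domain
  $\Omega\subset\R^n$, $n\in\{2,3\}$, and let $v,w\in L^2(\Omega)$
  satisfy \eqref{TE}. Suppose that $V$ and at least one of $v,w$ are
  continuous at $x_c$, and that $V(x_c)\neq0$. Then both $v$ and $w$
  tend to zero at $x_c$.
\end{theorem}
\begin{proof}
  Extend $u=v-w$ by zero. Then $u\in H^2(\R^n)$, so $u$ is continuous
  and $u(x_c)=0$. Hence $v$ and $w$ have a common limit $\ell$ at
  $x_c$. In $\Omega$ we have $\Delta u=-k^2u-k^2Vv$, which tends to
  $-k^2V(x_c)\ell$. Proposition~\ref{local} gives $\ell=0$.
\end{proof}

A vertex of a three-dimensional polyhedron is a limit of edge points.
So both theorems extend to such a vertex when the functions involved
are continuous on $\overline\Omega$ near it.

The last result is \cite[Theorem~4.3]{Blasten}, again with continuity
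in place of H\"older-continuity. Its planar case goes back to
\cite{Ikehata}.

\begin{theorem}[Convex polyhedral sources]\label{thmShape}
  Let $\Omega,\Omega'\subset\R^n$, $n\in\{2,3\}$, be bounded convex
  polyhedral domains. Let $\varphi,\varphi'\in L^\infty(\R^n)$ be
  continuous near, and nonzero at, the vertices of $\Omega$ and
  $\Omega'$ respectively. Let $u,u'\in H^2_{loc}(\R^n)$ solve
  \eqref{source} with the sources $\chi_\Omega\varphi$ and
  $\chi_{\Omega'}\varphi'$, and suppose that their far-field patterns
  agree. Then $\Omega=\Omega'$, and $\varphi=\varphi'$ at every vertex
  and at every edge point where both are continuous.
\end{theorem}
\begin{proof}
  Let $G=\R^n\setminus(\overline\Omega\cup\overline{\Omega'})$ and
  $x\in G$. By convexity there are vectors $\nu,\nu'$ with
  $(p-x)\cdot\nu<0$ for $p\in\overline\Omega$ and $(p-x)\cdot\nu'<0$
  for $p\in\overline{\Omega'}$. Choose a unit vector $d\perp\nu$ with
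  $d\cdot\nu'\geq0$. The ray from $x$ in the direction $d$ stays in
  $G$. Hence $G$ is connected, and $U=u-u'$ vanishes in $G$ by
  Rellich's lemma and analyticity.

  Suppose that some vertex of $\Omega$ lies outside
  $\overline{\Omega'}$. Let $x_c$ be this vertex if $n=2$, and a nearby
  edge point if $n=3$, so that $x_c\notin\overline{\Omega'}$ and
  $\varphi$ is continuous and nonzero at $x_c$. Near $x_c$ the function
  $U$ vanishes outside $\overline\Omega$, while within $\Omega$ we have
  $\Delta U=\varphi-k^2U\to\varphi(x_c)\neq0$. This contradicts
  Proposition~\ref{local}. So
  $\overline\Omega\subset\overline{\Omega'}$, and by symmetry and
  convexity $\Omega=\Omega'$.

  Now $\chi_\Omega(\varphi-\varphi')$ is nonradiating, and
  Theorem~\ref{thmSource} gives $\varphi=\varphi'$ at the corners or
  edge points where both are continuous. For $n=3$ the vertices are
  reached by taking a limit along an edge.
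\end{proof}

\section{Relation to earlier proofs}\label{comparison}
The closest argument is that of \cite{Blasten}, which in turn shares
its integral identity with the enclosure method \cite{Ikehata}. From
\cite{Blasten} we have kept the idea of treating $k^2u$ as part of the
source and testing against a harmonic function concentrated at the
corner. The factor $\int e^{-2i\theta}d\theta$ that detects the corner
appears there too, and our deductions of the three theorems from a
local statement follow that paper.

What changes is the proof of the local statement. The test function of
\cite{Blasten} is $\exp(-\sqrt{sz})$. Its branch point is the vertex,
where it fails to be in $H^2$, so Green's formula is justified by
removing a small disc and proving scaled trace estimates. Its integral
is evaluated by contour integration, and the error terms are bounded
using gamma functions and the H\"older exponent. It does not decay
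along an edge, so three dimensions require a dimension reduction lemma
and Fourier inversion. The function $K(sx+e_1)$ is smooth on the closed
wedge, has an elementary integral, and decays in every direction of the
wedge, so none of these steps arises. The recent work of Ruff and Xiao
\cite{RX} recovers and extends the planar theorem with the solutions of
\cite{Xiao}, which are again exponentials of a fractional power of $z$,
now with a remainder term.

Two other methods study the wave itself near the corner. Elschner and
Hu \cite{EH} and Hu and Li \cite{HL} compare its Dirichlet and Neumann
expansions, using elliptic theory in weighted spaces. The free boundary
approach either applies regularity theorems for free boundaries
\cite{CV,SS1}, or constructs and classifies blow-up limits of the wave
\cite{SS2}. Our proof is also a blow-up, but only the right-hand side
$g(x/s)$ has to converge, and that is true by assumption. No growth
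estimate or compactness for the rescaled waves is needed. These methods
do give more than we prove here: they cover certain sources that vanish
at the corner to higher order, or much rougher boundaries.

The test function is not new. Isakov \cite{Isakov} used solutions whose
poles approach an unknown interface, and Alessandrini
\cite{Alessandrini} used poles of higher order for boundary
determination. Up to a constant factor $K=(\partial_1-i\partial_2)^3E$,
where $E$ is the fundamental solution of the Laplacian. Three is the
lowest order at which the derivatives of $E$ are integrable at
infinity, and Karp and Margulis \cite{KM1,KM2} base their potential
theory of unbounded sets, including cones, on these derivatives. In
that language \eqref{mass} shows that a wedge of angle $\omega\neq\pi$
is not a \emph{null quadrature domain}, that is, some integrable
harmonic function has nonzero integral over it. In the plane this is a
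special case of Sakai's classification \cite{Sakai}. None of these
results is used above. Our contribution is the observation that one
such kernel, with dominated convergence, proves the theorems of
\cite{Blasten}.

\section{Conclusions}
Beyond Rellich's lemma and the basic regularity of the wave, the
vanishing of nonradiating sources at corners and edges needs one
explicit integral, one integration by parts and one limit. Convex and
non-convex angles are treated together, as are two and three
dimensions. Exponential decay of the test function plays no role, since
integrability over the wedge is enough.

The limit we take sees only the value of the source at the corner. It
would be interesting to know whether multipoles of higher order give
equally short proofs in the scattering problem for a medium, where the
incident wave may vanish at the corner to any order.

\end{document}
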